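# Third order equations describing spherical or pseudospherical surfaces: the classification without auxiliary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the equations
$$\nu z_t-\lambda z_{xxt}=F(z,z_x,z_{xx},z_{xxx}),\qquad \nu^2+\lambda^2\neq0,$$
that describe spherical or pseudospherical surfaces, together with all their associated 1-forms. The coefficients of the forms may be arbitrary functions of $z$ and finitely many of its $x$-derivatives. Earlier classifications of this class assume that the $dx$-part of the forms runs along a straight line in $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\mathbb R)$. Here it is an arbitrary curve, and the answer is a finite list of explicit families, written in terms of invariants of that curve. Examples include an equation that no straight line can produce.

## 1. Introduction

A differential equation describes pseudospherical surfaces (**pss**) or spherical surfaces (**ss**) when it expresses the structure equations of a metric of curvature $-1$ or $+1$. The first notion is due to Chern and Tenenblat [5], following an observation of Sasaki [13], and the second to Ding and Tenenblat [6]. The metric is given by 1-forms $\omega_i=f_{i1}dx+f_{i2}dt$, $i=1,2,3$. Kamran and Tenenblat [9] characterized the evolution equations describing **pss** without assuming that one of the $f_{ij}$ is a spectral parameter.

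This paper concerns the equations
$$\nu z_t-\lambda z_{xxt}=F(z,z_x,z_{xx},z_{xxx}),\qquad \nu^2+\lambda^2\ne0. \tag{1.1}$$
Explicit lists for (1.1) have been obtained under additional hypotheses on the forms. Rabelo and Tenenblat [11] treated $z_t=z_{xxx}+G(z,z_x,z_{xx})$ with $f_{21}$ constant. Castro Silva and Tenenblat [3], and Guo, Kang, Shi and Wu [8], treated two classes of Camassa–Holm type, with $f_{21},f_{31}$ affine functions of $f_{11}$. Catalano Ferraioli and Castro Silva [4] treated every quasilinear $F$, assuming that

**(i)** $f_{11}$ is constant;

**(ii)** $f_{21}$ and $f_{31}$ are affine in $z$ and $z_{xx}$.

The vector $X=(f_{11},f_{21},f_{31})$ always traces a curve. The hypotheses of [3, 8] make it a straight line, and (i)–(ii) make it an affinely parametrized straight line.

We remove (i) and (ii) and put nothing in their place. Theorems 3.1–3.3 list all equations (1.1) describing **pss** or **ss**, and all their forms. As in the theorems of [4], the $f_{ij}$ are functions of $z$ and finitely many $x$-derivatives. Dependence on $x$, $t$ or $t$-derivatives is not considered.

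Our first step, expanding the $dt$-part of the forms in a frame attached to $X$, is a variant of Sakovich's method of cyclic bases [12]; see also Marvan's classification in order two [10]. The main work is to determine when the resulting equation has order three. For $\lambda=0$ this is a short integration, which makes the characterization of [9] explicit in order three. For $\lambda\neq0$ it leads to an overdetermined linear system with three arbitrary coefficients, which we solve completely.

Section 2 introduces the invariants of $X$. Section 3 contains the results and some examples, and Sections 4 and 5 contain the proofs.

## 2. Preliminaries

All functions are smooth, and all statements are local near generic points. Thus, when we distinguish cases, a function is either identically zero or nowhere zero. We write $z_i=\partial_x^iz$, and $D$ is the total $x$-derivative. Put
$$w=z\quad\text{if }\lambda=0,\qquad\qquad w=z_2-\kappa z,\ \ \kappa=\nu/\lambda,\quad\text{if }\lambda\ne0 .$$
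After rescaling $F$, equation (1.1) reads $w_t=F$. We set $w_1=Dw$.

The equation describes **pss** ($\delta=1$) or **ss** ($\delta=-1$) if $\omega_1\wedge\omega_2\ne0$ and the conditions
$$d\omega_1=\omega_3\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_3,\qquad d\omega_3=\delta\,\omega_1\wedge\omega_2 \tag{2.1}$$
define the same subset of the jet space as $w_t=F$. As in [4], it is not enough that (2.1) be a differential consequence of the equation.

On $\mathbb R^3$ define
$$[X,Y]=\big(X_3Y_2-X_2Y_3,\ X_1Y_3-X_3Y_1,\ \delta(X_1Y_2-X_2Y_1)\big),\qquad \langle X,Y\rangle=\delta(X_1Y_1+X_2Y_2)-X_3Y_3 .$$
This Lie algebra $\mathfrak g$ is $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{su}(2)$. The scalar product is invariant, and
$$[X,[Y,Z]]=\langle X,Y\rangle Z-\langle X,Z\rangle Y. \tag{2.2}$$
Write $(\omega_1,\omega_2,\omega_3)=X\,dx+T\,dt$ and $\nabla=D-[X,\cdot\,]$. Then (2.1) becomes $D_tX=\nabla T$, and $\omega_1\wedge\omega_2=\delta[X,T]_3\,dx\wedge dt$.

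For fixed $z,z_1,\dots$, the vector $D_tX-\nabla T$ is affine in the variables $z_{it}$. Its zero set is the hyperplane $w_t=F$ exactly when it equals $(w_t-F)C$ with $C\ne0$. This means that
$$X=X(w),\qquad X'\ne0,\qquad \nabla T=FX'. \tag{2.3}$$
Comparing highest derivatives gives $T=T(z,z_1,z_2)$, so $F$ is automatically affine in $z_3$.

The automorphisms of $\mathfrak g$ preserve (2.3) and act irreducibly. We classify up to a constant automorphism, so the condition $\omega_1\wedge\omega_2\neq0$ becomes $[X,T]\ne0$.

Let $W=[X,X']$. We distinguish three types of curves.

**Type 1: $\langle W,W\rangle\ne0$.** Choose $s$ with $s^2=|\langle W,W\rangle|$ and put
$$n=X'/s,\quad e=[X,n],\quad N=\langle X,X\rangle,\quad M=\langle n,n\rangle,\quad f=-\langle X,n\rangle .$$
By (2.2), $[X,e]=fX+Nn$ and $\langle e,e\rangle=f^2-MN=\epsilon=\pm1$. The vectors $X,n,e$ form a basis. Since $e'=[X,n']$ is orthogonal to $e$, the vector $n'$ has no $n$-component. Hence there are functions $g(w),h(w)$ with
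$$X'=sn,\qquad n'=-gX+he,\qquad e'=h(fX+Nn), \tag{2.4}$$
$$N'=-2sf,\qquad M'=2fg,\qquad f'=gN-sM,\qquad f^2-MN=\epsilon. \tag{2.5}$$
In particular $f$ and $g$ do not both vanish identically. The curve is straight exactly when $g=h=0$.

Conversely, any $h$ and any solution of (2.5) with $s\ne0$ come from a curve. Solve (2.4) with initial vectors having the prescribed scalar products and $e=[X,n]$. The Gram matrix of the solution and the prescribed one satisfy the same linear system, so they agree. One has $\delta=-1$ if $\epsilon=-1$ and $N<0$, and $\delta=1$ otherwise.

Given $f$ and $g$, one solves (2.5) by
$$M=\int 2fg\,dw\neq0,\qquad N=(f^2-\epsilon)/M,\qquad s=(gN-f')/M .$$
If $g\ne0$, take $\epsilon=-1$. The constant of integration can then be chosen so that $s\neq0$ and $N$ has either sign. So *every triple $(f,g,h)$ with $g\neq0$ occurs for both **pss** and **ss***. The remaining solutions of (2.5) have $M=g=0$, $f=\pm1$ and $N$ arbitrary with $N'\ne0$.

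**Type 2: $W\ne0$ and $\langle X,X\rangle=0$.** Here $\delta=1$ and $W=sX$ with $s\ne0$. The vector $n=X'/s$ satisfies $[X,n]=X$ and $\langle n,n\rangle=1$. Let $e$ be the null vector orthogonal to $n$ with $\langle X,e\rangle=-1$. Then $[X,e]=n$ and
$$X'=sn,\qquad n'=hX+se,\qquad e'=hn. \tag{2.6}$$
The functions $s\ne0$ and $h$ are arbitrary. For this type we set $f=0$, $g=-s$, $M=1$.

**Type 3: all other curves.** When $\delta=1$ we use the basis $H=(1,0,0)$, $E_\pm=(0,1,\pm1)$, for which $[H,E_\pm]=\pm E_\pm$ and $[E_+,E_-]=2H$.

## 3. Main results and some examples

For $X$ of type 1 or 2 and functions $u,\alpha$, put $\theta=1-hw_1$, $v=Du/\theta$, and
$$\text{type 1:}\qquad T=\alpha X+vn+ue,\qquad F=\alpha w_1+\frac{Dv-\theta Nu}{s},\qquad u\ne0; \tag{3.1}$$
$$\text{type 2:}\qquad T=uX+vn+\alpha e,\qquad F=uw_1+\frac{Dv-\theta\alpha}{s},\qquad (\alpha,v)\ne(0,0). \tag{3.2}$$
Below, $\Phi$ denotes an arbitrary function.

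### 3.1. Equations of the form $z_t=F$

**Theorem 3.1.** *Let $\lambda=0$. The equation describes **pss** or **ss** with $X$ of type 1 or 2 if and only if $T$ and $F$ are given by (3.1) or (3.2), where one of the following holds.*

**(I)** *$g\ne0$, and with $\pi=gz_1/\theta$ and $I=M-\pi^2$,*
$$u=2\pi\,\Phi'(I),\qquad \alpha=\Phi(I)+2\pi^2\Phi'(I).$$

**(II)** *$g=0$, $\ u=z_1\Phi'(z)/(\theta f)$ and $\alpha=\Phi(z)$.*

### 3.2. Equations of the form $z_{2t}-\kappa z_t=F$

Here $c,c_0,c_1,C,k$ are real constants. We write
$$p=z_1,\qquad q=\tfrac12(p^2-\kappa z^2),\qquad y=c_0z+c_1q,\qquad \ell=c_0+c_1w,$$
$$\phi=f/w,\qquad \Gamma=\int wg\,dw,\qquad \chi=\int h\,dw,\qquad \beta=\int wh\,dw,\qquad \xi=p-\beta .$$

**Theorem 3.2.** *Let $\lambda\ne0$. The equation describes **pss** or **ss** with $X$ of type 1 or 2 if and only if, after an affine change of $z$, $T$ and $F$ are given by (3.1) or (3.2), where $(u,\alpha)$ is a linear combination of $(0,1)$ and of those pairs below whose conditions are satisfied by $(f,g,h)$.*

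*For $g=0$:*

**(I)** *If $h=0$ and $f=\ell$: $\quad u=p\,\Phi'(y),\quad \alpha=\Phi(y)$.*

**(II)** *If $\kappa=0$ and $f=cw$: $\quad u=\Phi'(\xi),\quad \alpha=c\,\Phi(\xi)$.*

*For $g\ne0$:*

**(III)** *If $f=0$: $\quad u=1,\quad\alpha=0$.*

**(IV)** *If $\kappa=0$ and $\phi'=kwg$: $\ u=u(\xi)$ is any solution of $u''=ku$, and*
$$\alpha=\phi u'/k\quad(k\ne0),\qquad\qquad \alpha=\phi\int u\,d\xi+\Gamma u'\quad(k=0).$$

**(V)** *If $h=0$ and $f'=\kappa g+c$: $\quad u=p,\quad \alpha=cq+(f-cw)z+\Gamma$.*

**(VI)** *If $h=0$, $\kappa c_1=0$, $g=Cw^{-5/3}\ell^{-4/3}$ and $f=c\ell-6\kappa wg$:*
$$u=py,\qquad \alpha=\frac{fy^2}{2\ell}+3w\ell g\,(wz-q).$$

**(VII)** *If $\kappa=0$, $\ h=-\dfrac1{w^2(2-cw)}$, $\ \phi^2=\dfrac{Cw}{2-cw}$ and $g=-h\phi$:*
$$u=\phi e^pU,\qquad \alpha=e^p\big(\phi^2U+C(3-2p)\big),\qquad U=4z+c(p-p^2)+\frac{1-2p}{w}.$$

**(VIII)** *If $f=0$ and $h=cg$: the pair $(\hat u-c\hat\alpha,\hat\alpha)$, where $(\hat u,\hat\alpha)$ is any pair listed in (III)–(VI) for the triple $(0,g,0)$.*

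### 3.3. Curves of type 3

For $\lambda\ne0$ and a function $h(w)$, we also use the following coordinates on the $(z,p)$-plane:
$$\begin{aligned}\kappa=\sigma^2\ne0:&\qquad \zeta_\pm=e^{\mp\sigma\chi}(p\pm\sigma z)-\int e^{\mp\sigma\chi}wh\,dw;\\ \kappa=0:&\qquad \xi\quad\text{and}\quad \zeta=z-\chi p+\int\chi wh\,dw .\end{aligned} \tag{3.3}$$
When $\kappa<0$, the real and imaginary parts of $\zeta_+$ are real coordinates.

**Theorem 3.3.** *The equation describes **pss** or **ss** with $X$ of type 3 if and only if one of the following holds. Here $\psi=\psi(z,z_1,z_2)$ is arbitrary.*

**(I)** *$\delta=1$, $\ X=aH+b(w)E_+$ and $T=cH+\psi E_+$, where $a,c$ are constants, $b'\ne0$ and $a\psi\ne cb$. The equation is*
$$b(w)_t=D\psi-a\psi+c\,b(w).$$

**(II)** *$\nu=0$, $\ X=z_2X_0$ and $T=\psi X_0+e^{z_1\operatorname{ad}X_0}T_0$, where $X_0,T_0$ are constant and $[X_0,T_0]\ne0$. The equation is $z_{2t}=D\psi$.*

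**(III)** *$\delta=1$ and $X=a(w)H+b(w)E_+$ with $a'\ne0$. Put $j=b'/a'$ and $r=b-aj$, with $r\ne0$, and put $h=-j'/r$, $\theta=1-hw_1$. Then*
$$T=-uX+v(H+jE_+)+\tau E_-,\qquad v=\frac{Du-2bj\tau/r}{\theta},\qquad (v,\tau)\ne(0,0),$$
*and the equation is*
$$a(w)_t=D(v-au)-2b\tau .$$
*If $\nu=0$ and $a=-\mu w$, then $\tau=\tau_0e^{\mu z_1}$ with $\tau_0$ constant; otherwise $\tau=0$. For $\lambda=0$, $u$ is any function of $z,z_1$. For $\lambda\ne0$, $u$ is any function of the two coordinates (3.3), plus, when $\tau\neq0$, the term $\tau_0e^{\mu\xi}\int 2hbjr^{-1}e^{\mu\beta}dw$.*

### 3.4. Examples

**Example 3.4.** The results of [4] belong to the case where $X$ is affine in $w$. Straight curves occur only in Theorems 3.1(II), 3.2(I)–(II) and 3.3. For instance, $g=h=M=0$, $f=1$ and $\alpha=\Phi(z)$ give
$$N(w)_t=\Phi\,DN+2N\,D\Phi-2D^3\Phi .$$
For affine $N$ and $\Phi$ this contains the KdV and Camassa–Holm equations.

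**Example 3.5.** Let $\lambda=0$ and $X=e^{z/2}X_++e^{-z/2}X_-$. Put $a=\langle X_+,X_+\rangle$, $b=\langle X_-,X_-\rangle$ and $c=\langle X_+,X_-\rangle$, with $c^2\ne ab$. Then $s$ is constant, $h=0$ and $g=-1/(4s)$. Theorem 3.1(I) with $\Phi(I)=c-2s^2I$ gives the Calogero–Degasperis equation [2]
$$z_t=z_3-\tfrac18z_1^3-\tfrac32\big(ae^z+be^{-z}\big)z_1 ,$$
with $c$ as a free parameter in the forms. Another known curved example, of type 2, is the Cavalcante–Tenenblat equation $z_t=(z_1^{-1/2})_{xx}+z_1^{3/2}$ of [1], for which $X=\eta(\sinh z,1,\cosh z)$.

**Example 3.6.** For *arbitrary* functions $a$ and $b\ne0$, the equation
$$z_{2t}=\big(z_1+a(z_2)\big)z_3+b(z_2)$$
describes both **pss** and **ss**. Take $f=w$ and $\epsilon=-1$, and let $N$ be a solution of $bN'=2wN$, of either sign. Put $s=-N/b$, $M=(w^2+1)/N$ and $g=M'/(2w)$. Determine $h=\beta'/w$ from the linear equation $\beta+b\beta'/w=-a$. Then use $u=1$, $\alpha=\xi$, which is Theorem 3.2(IV), or (II) if $g=0$.

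**Example 3.7.** Let $\kappa=1$ and $\gamma^2=1-\delta\eta^2$, with $\gamma\eta\ne0$. Theorem 3.2(V) gives
$$X=\eta(\cos\gamma w,\sin\gamma w,0),\qquad T=\gamma^{-2}(z_2X'+z_1W-X)+\tfrac12(z_2^2-z_1^2)X,$$
$$z_{2t}-z_t=\tfrac12(z_2^2-z_1^2)(z_3-z_1)+z_1 . \tag{3.4}$$
So (3.4) describes both **pss** and **ss**. Its $x$-derivative is the modified Camassa–Holm equation with linear dispersion, for the unknown $z_1$.

*No straight curve produces (3.4)*, so it lies outside the lists of [3, 4, 8]. To see this, write $F=Aw_1+p$ with $A=\frac12((z+w)^2-p^2)$. There are three families to exclude.

In Theorem 3.2(I) the coefficient of $w_1$ is $u_p/s+\alpha$. In Theorem 3.3(III) with $h=0$ it is $u_p/a'-u$. In both cases $u$ and $\alpha$ are independent of $w$. So $A_w$ would be a function of $w$ times a function of $(z,p)$, whereas $A_w=z+w$.

In Theorem 3.3(I) we would have $\psi_w=b'A$ and $b'p=p\psi_z+z_2\psi_p-a\psi+cb$. Differentiating twice in $w$ gives
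$$(b'''+b')p=cb''-a(b''A+b'z_2).$$
Hence $a=0$ and $b'''=-b'$. Then $b''\neq0$, so $c=0$, contrary to $a\psi\ne cb$.

## 4. Proof of Theorems 3.1 and 3.3

### 4.1. Preliminary lemmas

**Lemma 4.1.** *Let $X$ be of type 1 or 2, and expand $T$ as in (3.1) or (3.2) with arbitrary coefficients $u,v,\alpha$. Then $\nabla T$ is a multiple of $X'$ if and only if*
$$Du=\theta v,\qquad D\alpha=\theta fu+gw_1v. \tag{4.1}$$
*In that case $F$ and the condition $[X,T]\ne0$ are as stated in (3.1) and (3.2).*

*Proof.* We have $\nabla X=sw_1n$. For type 1, (2.4) gives
$$\nabla n=-gw_1X-\theta e,\qquad \nabla e=-\theta(fX+Nn),\qquad [X,T]=ve+u(fX+Nn).$$
For type 2, (2.6) gives
$$\nabla n=-\theta X-gw_1e,\qquad \nabla e=-\theta n,\qquad [X,T]=vX+\alpha n .$$
The $X$- and $e$-components of $\nabla T$ yield (4.1), and its $n$-component is $sF$. ∎

**Lemma 4.2.** *Let $V$ be a vector function of $z$ and its $x$-derivatives with $DV=\rho(w)\Lambda V$, where $\rho\ne0$ and $\Lambda$ is a constant matrix. Then either $V$ is constant and $\Lambda V=0$, or $\nu=0$, $\rho=\mu w$ and $V=e^{\mu z_1\Lambda}V_0$ with $V_0$ constant.*

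*Proof.* Comparing highest derivatives shows that $V$ is constant if $\lambda=0$, and that $V=V(z,p)$ if $\lambda\ne0$. In the latter case
$$pV_z+(\kappa z+w)V_p=\rho\Lambda V,\qquad\text{so}\qquad V_p=\rho'\Lambda V .$$
If $\Lambda V=0$, then $V$ is constant. Otherwise $\rho=\rho_0+\mu w$ and $V_z=(\rho_0-\kappa\mu z)\Lambda V/p$. The identity $V_{zp}=V_{pz}$ then gives $\rho_0=\kappa\mu=0$. ∎

### 4.2. Proof of Theorem 3.1

Since $u,v,\alpha$ have order at most two, (4.1) shows that $u$ and $\alpha$ depend only on $z,z_1$. If $g=0$, the second equation of (4.1) reads $D\alpha=\theta fu$. This forces $\alpha=\Phi(z)$, and we obtain (II).

Let $g\neq0$ and put $K=\alpha-\pi u$. The second equation of (4.1) becomes
$$DK=(\theta f-D\pi)\,u . \tag{4.2}$$
Since $M'=2fg$, we also have $DI=2\pi(\theta f-D\pi)$. So (4.2) says that $2\pi\,DK=u\,DI$.

Both $K$ and $I$ are functions of $z,z_1$. Comparing the coefficients of $z_2$ and the remaining terms gives $2\pi\,dK=u\,dI$. As $dI\ne0$, it follows that $K=\Phi(I)$ and $u=2\pi\Phi'(I)$, which is (I). All steps are reversible. ∎

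**Remark 4.3.** If no bound is placed on the order of $F$, then (4.2) solves (4.1) for every $\lambda$. Put $\pi=gw_1/\theta$, let $K$ be any function of $z$ and its $x$-derivatives, and take $u=DK/(\theta f-D\pi)$ and $\alpha=K+\pi u$. These are the "continual classes" of [12]. Theorems 3.1 and 3.2 single out their members of order at most three.

### 4.3. Proof of Theorem 3.3

**Case $W=0$.** Here $X=\rho(w)X_0$ with $X_0$ constant. The class $\bar T$ of $T$ in $\mathfrak g/\mathbb RX_0$ satisfies $D\bar T=\rho\operatorname{ad}X_0\,\bar T$, so Lemma 4.2 applies. Its second alternative gives (II).

In its first alternative, $\bar T$ is constant and $[X_0,T]$ is a nonzero multiple of $X_0$. Then $X_0$ is null, and we may take $X_0=E_+$. This gives (I) with $a=0$.

**Case $W\ne0$.** Now $W$ is null and $X$ is not. Both $W$ and $W'=[X,X'']$ are orthogonal to $X$ and to $W$, so $W$ has constant direction. We may take this direction to be $E_+$. Then $X=aH+bE_+$, with $a\ne0$ and $ab'\ne a'b$.

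For $T=T^0H+T^+E_++\tau E_-$, equation (2.3) reads
$$D\tau=-a\tau,\qquad a'F=DT^0-2b\tau,\qquad b'F=DT^+-aT^++bT^0 .$$
Lemma 4.2 gives the stated form of $\tau$. If $a$ is constant, then $\tau=0$ and $T^0$ is constant, which is (I).

If $a'\ne0$, put $n=H+jE_+$ and $\varsigma=2bj\tau/r$. Then
$$\nabla X=a'w_1n,\qquad \nabla n=\theta(X-an),\qquad \nabla(\tau E_-)=\varsigma(X-an)-2b\tau n .$$
For $T=-uX+vn+\tau E_-$, equation (2.3) is therefore equivalent to
$$\theta v=Du-\varsigma,\qquad a'F=D(v-au)-2b\tau .$$
It remains to require that $v$ have order at most two. For $\lambda=0$ this means $u=u(z,z_1)$.

For $\lambda\ne0$ use the coordinates $(z,p,w)$, with $z_2=\kappa z+w$, and put
$$\mathcal D=p\,\partial_z+z_2\,\partial_p,\qquad \partial=\partial_w+h\mathcal D . \tag{4.3}$$
On functions of $(z,p,w)$ we have $D=\theta\mathcal D+w_1\partial$. Since $1=\theta+hw_1$, the condition on $v$ becomes $\partial u=h\varsigma$. The functions (3.3) are annihilated by $\partial$, so integration gives (III). All steps are reversible. ∎

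## 5. Proof of Theorem 3.2

### 5.1. Preliminary lemmas

We keep the notation (4.3). Subscripts $z,p,w$ denote derivatives in the coordinates $(z,p,w)$.

**Lemma 5.1.** *For $\lambda\ne0$, system (4.1) is equivalent to $v=\mathcal Du$ and*
$$\partial u=0,\qquad \mathcal D\alpha=fu,\qquad \partial\alpha=g\,\mathcal Du . \tag{5.1}$$
*Every solution satisfies*
$$\alpha_p=f'u-g\mathcal D^2u,\qquad \alpha_z=fu_p-f'\mathcal Du+g\mathcal D^3u, \tag{5.2}$$
$$\kappa\alpha_p=fu_z-\mathcal D\alpha_z, \tag{5.3}$$
$$h\alpha_z=g'\mathcal D^2u+g(3\mathcal Du_p+2u_z)-f''u. \tag{5.4}$$
*In particular, $u$ determines $\alpha$ up to an additive constant.*

*Proof.* Substitute $D=\theta\mathcal D+w_1\partial$ in (4.1) and compare the coefficients of $\theta$ and $w_1$. This gives the first assertion. For the identities, apply to $\alpha$, in turn, the commutators
$$[\partial,\mathcal D]=\partial_p,\qquad[\partial_p,\mathcal D]=\partial_z,\qquad[\partial_z,\mathcal D]=\kappa\partial_p,\qquad[\partial,\partial_p]=-h\partial_z .\qquad∎$$

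Take (3.3) together with $w$ as coordinates. Then $\partial$ is differentiation in $w$, so $u$ is a function of the two coordinates (3.3) alone. Moreover,
$$\kappa\ne0:\qquad \mathcal D=\sigma(\zeta_+-a_+)\partial_{\zeta_+}-\sigma(\zeta_--a_-)\partial_{\zeta_-},\qquad a_\pm=a_\pm(w),\quad a_\pm'=\mp e^{\mp\sigma\chi}/\sigma;$$
$$\kappa=0:\qquad \mathcal D=P\,\partial_\zeta+w\,\partial_\xi,\qquad P=p-\chi w,\quad p=\xi+\beta .$$

We use Gabber's theorem [7] in the following form. *If $\mathfrak e$ is a finite-dimensional complex Lie algebra and $J$ is a left ideal of $U(\mathfrak e)$, then the radical of $\operatorname{gr}J\subset S(\mathfrak e)$ is closed under the Poisson bracket.*

**Lemma 5.2.** *Let $g\ne0$ and let $(u,\alpha)$ solve (5.1). If $\kappa\ne0$, then $u$ and $\alpha$ are polynomials in $\zeta_\pm$. If $\kappa=0$, then $(u,\alpha)$ is a finite sum of complex solutions, each of which is $e^{\mu\xi}$ times a pair of polynomials in $\zeta,\xi$, with $\mu\in\mathbb C$.*

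*Proof.* For each $w$, the operator $\mathcal D=\mathcal D_w$ is an affine vector field on the plane with coordinates (3.3), and its linear part is independent of $w$. This linear part and the constant fields span a solvable three-dimensional Lie algebra $\mathfrak e$. By the commutators above, the $\mathcal D_w$ generate $\mathfrak e$.

Let $J\subset U(\mathfrak e)$ be the annihilator of $u$. Substituting (5.2) in (5.3) shows that $J$ contains $\mathcal D_w^4$ plus terms of lower order. So the radical of $\operatorname{gr}J$ contains every $\mathcal D_w$, and by Gabber's theorem it contains $\mathfrak e$. Hence $U(\mathfrak e)u$ is finite-dimensional.

By Lie's theorem, $[\mathfrak e,\mathfrak e]$ acts nilpotently on this space. If $\kappa\ne0$, then $[\mathfrak e,\mathfrak e]$ consists of all constant fields, so the space consists of polynomials. If $\kappa=0$, then $\partial_\zeta$ is nilpotent on it and $\partial_\xi$ satisfies a polynomial equation, so it consists of sums of the stated form.

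By (5.2), the first derivatives of $\alpha(\cdot,w)$ lie in this space, so $\alpha$ has the same form. Finally, (5.1) holds separately for each exponent $\mu$. ∎

### 5.2. Solution of the system

We must show that the solutions of (5.1) are the linear combinations in Theorem 3.2.

The pairs (I)–(VI) are checked by substitution, using
$$\mathcal Dp=z_2,\qquad \mathcal Dq=wp,\qquad \mathcal Dy=\ell p,$$
together with $\mathcal D\xi=w$ and $\partial\xi=0$ when $\kappa=0$. For (VI) one also uses $(3w\ell g)'=-(2c_0+3c_1w)g$. The pair (VII) is checked in §5.2.2.

If $f=0$, then $\mathcal D\alpha=0$. Consequently $(\hat u,\hat\alpha)\mapsto(\hat u-c\hat\alpha,\hat\alpha)$ is a bijection from the solutions for $(0,g,0)$ to those for $(0,g,cg)$. This accounts for (VIII), and **reduces the case $f=0$, $h/g$ constant to the case $h=0$**.

From now on $(u,\alpha)$ is a solution with $u\ne0$.

#### 5.2.1. Case $g=0$

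By (5.2) and (5.4), $\alpha_p=f'u$ and $h\alpha_z=-f''u$. Multiplying $p\alpha_z+z_2\alpha_p=fu$ by $h$ gives
$$pf''+h(f-z_2f')=0 .$$
Hence $f=c_0+c_1w$.

If $h=0$, then $\alpha_w=0$ and $d\alpha=(u/p)\,dy$, which is (I). If $h\ne0$, then $f\neq0$ forces $\kappa=c_0=0$. Thus $\alpha_z=\partial\alpha=0$, so $\alpha$ is a function of $\xi$, which is (II).

#### 5.2.2. Case $g\ne0$, $\kappa=0$

By Lemma 5.2 we may consider a single exponent $\mu$. Write
$$u=\sum_{j\le d}u_j(\xi)\frac{\zeta^j}{j!},\quad u_d\ne0,\qquad\qquad \alpha=\sum_j\alpha_j(\xi,w)\frac{\zeta^j}{j!}.$$
The operator $\partial_\zeta$ maps solutions to solutions. Hence $\partial_\zeta^{d+1}\alpha$ is a constant $c_*$, and $c_*=0$ if $\mu\ne0$. System (5.1) reads
$$\partial_\xi\alpha_j=\phi u_j-P\alpha_{j+1}/w,\qquad \partial\alpha_j=g(wu_j'+Pu_{j+1}).$$
Note that $\partial p=wh$ and $\partial(P/w)=-p/w^2$. Cross-differentiation for $j=d$, and for $j=d-1$ when $d\ge1$, gives
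$$wg\,u_d''-\phi'u_d=c_*p/w^2, \tag{5.5}$$
$$\phi'u_{d-1}-wg\,u_{d-1}''=g(u_d+2Pu_d')-p\,\alpha_d/w^2. \tag{5.6}$$

**(a) $\mu\ne0$.** By (5.5), $\phi'=\mu^2wg$ and, up to a constant factor, $u_d=e^{\mu\xi}$. Also $\alpha_d=\phi u_d/\mu$. If $d=0$, we obtain (IV).

Let $d\ge1$. Dividing (5.6) by $wg$ shows that
$$\frac{1+2\mu P}{w}-\mu p\,\Theta,\qquad\text{where }\ \Theta=\frac{\phi}{w^2\phi'},$$
is annihilated by $\partial$. This means that $\Theta'=-2/w^2$ and $\mu w^3h\Theta=-1$. So $\mu$ is real, and we rescale $z$ to make $\mu=1$. Then $\Theta=(2-cw)/w$, and $f,g,h$ are as in (VII).

For these coefficients $\partial(\phi e^p)=0$. We may therefore write
$$u=\phi e^pU,\qquad \alpha=e^p(\phi^2U+C\Psi),$$
with $U$ and $\Psi$ polynomial in $z,p$. Put $V=\Psi_p+\Psi$. System (5.1) is equivalent to
$$\Psi_w=0,\qquad U_w=-\frac{p\Psi_z+wV}{w^3},\qquad \mathcal DU=-\Big(\frac2w-c\Big)(p\Psi_z+wV).$$
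The second equation gives $U=U_0(z,p)+p\Psi_z/(2w^2)+V/w$.

In the third equation, the coefficient of $w^{-1}$ gives $\Psi_z+3p\Psi_{zp}+6p\Psi_z=0$. The top degree in $p$ shows that $\Psi_z=0$. What remains of the third equation is
$$p\,U_{0,z}=-V'-2V,\qquad U_{0,p}=cV .$$
So $U_{0,z}$ is constant. If it is zero, then $V=\Psi=0$ and $U$ is constant, which is (IV). If it equals $4$, then $V=1-2p$, $\Psi=3-2p$ and $U_0=4z+c(p-p^2)+\text{const}$. This is (VII), plus a pair from (IV).

**(b) $\mu=0$, $h\ne0$.** Suppose that $c_*\ne0$. If $\phi'\ne0$, then (5.5) makes $u_d$ affine and proportional to $\xi+\beta$. If $\phi'=0$, it makes $u_d''$ proportional to $\xi+\beta$. Either way $\beta$ is constant, contrary to $h\ne0$.

So $c_*=0$. Then (5.5) shows that $\phi$ is constant and $u_d=e_1\xi+e_0$. If $d=0$, we obtain (IV).

Let $d\ge1$. By (5.6), the expression
$$\frac{u_d+2e_1P}{w}-\frac{p\,\alpha_d}{gw^3} \tag{5.7}$$
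is annihilated by $\partial$. Here $\partial_\xi\alpha_d=\phi u_d$ and $\partial\alpha_d=e_1wg$.

If $\phi\ne0$, the two highest coefficients of (5.7), as a polynomial in $\xi$, come from its last term. Their ratio is $\beta+\text{const}$, so $\beta$ is again constant, a contradiction.

Hence $f=0$ and $\alpha_d=\alpha_d(w)$. Put $\Theta=\alpha_d/(gw^3)$. Applying $\partial$ to (5.7) gives
$$(u_d+2e_1p)/w^2+wh\Theta+p\,\Theta'=0 .$$
The coefficient of $\xi$ gives $\Theta'=-3e_1/w^2$, and then
$$e_1p-u_d=(h/g)\,\alpha_d .$$
If $\alpha_d$ vanished, then $e_1=0$ and $u_d=0$, so $\alpha_d\ne0$. Applying $\partial$ once more gives $(h/g)'\alpha_d=0$. Thus $f=0$ and $h/g$ is constant, and we are reduced to $h=0$.

The case $\mu=0$, $h=0$ is treated in §5.2.4.

#### 5.2.3. Case $g\ne0$, $\kappa\ne0$, $h\ne0$

Since $u$ and $\alpha$ are polynomials, (5.1) holds for all complex $\zeta_\pm$. Let $u_{ij}(w)$ and $\alpha_{ij}(w)$ be the values of $\partial_{\zeta_+}^i\partial_{\zeta_-}^ju$ and $\partial_{\zeta_+}^i\partial_{\zeta_-}^j\alpha$ at the point $(a_+,a_-)$. With $\tilde f=f/\sigma$ and $\tilde g=\sigma g$, system (5.1) gives
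$$u_{ij}'=a_+'u_{i+1,j}+a_-'u_{i,j+1},\qquad (i-j)\alpha_{ij}=\tilde fu_{ij}, \tag{5.8}$$
$$\alpha_{ij}'-a_+'\alpha_{i+1,j}-a_-'\alpha_{i,j+1}=(i-j)\tilde gu_{ij}. \tag{5.9}$$
Note that the logarithmic derivative of $a_-'/a_+'$ is $2\sigma h$.

**(a) $f\ne0$.** The operator $\partial_{\zeta_+}\partial_{\zeta_-}$ maps solutions to solutions. Applying it repeatedly, we may assume that $u=Q_+(\zeta_+)+Q_-(\zeta_-)\ne0$.

By (5.8), $u_{00}=0$. So $u$ is not constant, and $a_+'u_{10}+a_-'u_{01}=0$. It follows that $u_{10}$ and $u_{01}$ are both nonzero. Equation (5.9), for $(i,j)=(1,0)$ and $(0,1)$, becomes
$$(\tilde f'-\tilde g)u_{10}+\tfrac12\tilde fu_{10}'=a_-'\alpha_{11},\qquad (\tilde f'-\tilde g)u_{01}+\tfrac12\tilde fu_{01}'=-a_+'\alpha_{11}.$$
Multiply these by $u_{01}$ and $u_{10}$ respectively, and subtract. We obtain $u_{10}'u_{01}=u_{01}'u_{10}$. Hence $a_-'/a_+'$ is constant, contrary to $h\ne0$. So this case does not occur.

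**(b) $f=0$.** Now $\alpha_{ij}=0$ for $i\ne j$. By (5.9), $\alpha_{11}$ is constant and $u_{ij}=0$ for $|i-j|\ge2$. The first equation of (5.8) then gives successively
$$u_{i+2,i+1}=u_{i+1,i+2}=0,\qquad u_{i+2,i+2}=0\qquad(i\ge0),$$
and shows that $u_{11}$ is constant. We also have
$$\tilde gu_{10}=-a_-'\alpha_{11},\qquad \tilde gu_{01}=a_+'\alpha_{11},\qquad u_{10}'=a_-'u_{11},\qquad u_{01}'=a_+'u_{11}.$$
If $\alpha_{11}=0$, then $u$ is constant, which is (III). Otherwise, computing the logarithmic derivative of $u_{10}/u_{01}$ in two ways gives $h/g=-u_{11}/\alpha_{11}$. This is constant, and we are reduced to $h=0$.

#### 5.2.4. Polynomial solutions with $g\ne0$, $h=0$

Here $u=u(z,p)$ is a polynomial, and we take $\chi=\beta=0$. If $(u,\alpha)$ is a solution, so is $(-u(z,-p),\alpha(z,-p,w))$. We may therefore assume that $u$ is even or odd in $p$.

Put $L=p\partial_z+\kappa z\partial_p$, so that $\mathcal D=L+w\partial_p$. Equation (5.4) reads
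$$g'\mathcal D^2u+gS=f''u,\qquad S=S_0+3wu_{pp},\qquad S_0=3Lu_p+2u_z . \tag{5.10}$$

**Claim.** *Either $u=y+c_2$ or $u=p(y+c_2)$, where $\kappa c_1=0$ and $c_2$ is a constant.*

Suppose first that $\kappa=0$ and $u_z=0$. By (5.5), either $\deg u\le1$ or $u_{pp}$ is a multiple of $p$. So the claim holds, and moreover such a $u$ is constant if it is even.

If $S=0$, then $u_{pp}=0$ and $3pu_{zp}+2u_z=0$. Hence $u_z=0$, and the claim holds.

Let $S\ne0$. Since $\deg S<\deg u$, equation (5.10) forces $g'\ne0$. Thus
$$\mathcal D^2u+rS=\rho u,\qquad r=g/g',\quad \rho=f''/g'. \tag{5.11}$$
The terms of top degree show that $\rho$ is an eigenvalue of $L^2$ on polynomials. So $\rho=j^2\kappa$ for a fixed integer $j$.

*Suppose that $S_0$ and $u_{pp}$ are linearly independent.* By (5.11), $rS_0+3rwu_{pp}$ is a quadratic polynomial in $w$ with leading coefficient $-u_{pp}$. Hence $r=-(w-w_0)/3$ for some constant $w_0$. Put $\mathcal D_0=L+w_0\partial_p$. The polynomial identity (5.11) and its $w$-derivative give, at $w_0$,
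$$\mathcal D_0^2u=\rho u,\qquad 3(\mathcal D_0u)_p=2u_z .$$
Applying $\mathcal D_0$ twice to the second equation gives, successively,
$$5(\mathcal D_0u)_z=(3\rho+2\kappa)u_p,\qquad (9\rho-4\kappa)u_z=0 .$$

If $\kappa\ne0$, then $u_z=0$. Hence $(\kappa z+w_0)u_{pp}=0$, contrary to independence.

If $\kappa=0$, then $\mathcal D_0u$ is a function of $p$ annihilated by $\mathcal D_0$. For $w_0\ne0$ it is constant, so $u_z=0$. For $w_0=0$ we have $3(pu_z)_p=2u_z$, so again $u_z=0$. Thus $S_0=0$, contrary to independence.

*Therefore $S_0$ and $u_{pp}$ span a line $\mathbb R\Psi$.* By (5.11), $\mathcal D^2u-\rho u$ lies on this line for every $w$. Now
$$\mathcal D^2u=L^2u+w(2Lu_p+u_z)+w^2u_{pp}.$$
So $L^2u-\rho u$, $\ Lu_p$, $\ u_z$ and $u_{pp}$ are all constant multiples of $\Psi$.

If $u_{pp}=0$, we may take $\Psi=u_z$. The terms of degree at least two in $p$ in $L^2u-\rho u$ are $p^2u_{zz}$. Hence $u_{zz}=0$, and the claim holds with $c_1=0$.

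Otherwise take $\Psi=u_{pp}$ and write $u_z=b\Psi$. Then $Lu_p=bp\Psi_p+\kappa z\Psi$ is a multiple of $\Psi$, which forces $\kappa=0$. The case $b=0$ was treated above. If $b\ne0$, then $\Psi=\psi(z)p^m$ for some integer $m\ge0$, and $\Psi_z=b\Psi_{pp}$. So $\psi$ is constant and $m\le1$. This proves the claim.

**Even solutions, $u=y+c_2$.** Here $\mathcal D^2u=\ell z_2$. If $c_0\ne0$, evaluate $\mathcal D\alpha=fu$ at a point where $p=u=0$. By (5.2) this gives $g\ell z_2^2=0$ for all $w$, which is impossible.

So $c_0=0$, and $u$ is constant by the first observation in the proof of the claim. Then (5.2) and $\mathcal D\alpha=fu$ give $z_2f'=f$. Either $f=0$, or $\kappa=0$ and $\phi$ is constant. These are (III) and (IV).

**Odd solutions, $u=p(y+c_2)$.** If $y=0$, then (5.10) reads $f''=\kappa g'$, which is (V).

Let $y\ne0$. If $\kappa\ne0$, translate $z$ so that $c_2=0$. For every $\kappa$ we then have
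$$\mathcal D^2u=4\kappa u+3w\ell p,\qquad S=(5c_0+9c_1w)p .$$
Equation (5.10) gives $3w\ell g'+(5c_0+9c_1w)g=0$, that is,
$$g=Cw^{-5/3}\ell^{-4/3}.$$
In particular the translation is determined by $g$, so it is the same for all solutions. By (5.2) and (5.1),
$$\alpha_p=(f'-4\kappa g)u-3w\ell gp,\qquad \alpha_z=(fu-z_2\alpha_p)/p .$$
The identity $\alpha_{pz}=\alpha_{zp}$ becomes $(f'-4\kappa g)\ell=c_1f$. Since $\kappa c_1=0$, its general solution is $f=c\ell-6\kappa wg$.

This is (VI). When $\kappa=0$, the derivative $f'$ is constant, and the remaining term $c_2p$ is supplied by (V).

All cases are now exhausted. Together with Lemmas 4.1 and 5.1, this proves Theorem 3.2. ∎

## References

[1] J. A. Cavalcante, K. Tenenblat, Conservation laws for nonlinear evolution equations, *J. Math. Phys.* 29 (1988), 1044–1049.

[2] F. Calogero, A. Degasperis, Reduction technique for matrix nonlinear evolution equations solvable by the spectral transform, *J. Math. Phys.* 22 (1981), 23–31.

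[3] T. Castro Silva, K. Tenenblat, Third order differential equations describing pseudospherical surfaces, *J. Differential Equations* 259 (2015), 4897–4923.

[4] D. Catalano Ferraioli, T. Castro Silva, A class of third order partial differential equations describing spherical or pseudospherical surfaces, arXiv:2303.13715.

[5] S. S. Chern, K. Tenenblat, Pseudospherical surfaces and evolution equations, *Stud. Appl. Math.* 74 (1986), 55–83.

[6] Q. Ding, K. Tenenblat, On differential systems describing surfaces of constant curvature, *J. Differential Equations* 184 (2002), 185–214.

[7] O. Gabber, The integrability of the characteristic variety, *Amer. J. Math.* 103 (1981), 445–468.

[8] M. Guo, J. Kang, Z. Shi, Z. Wu, On a class of third order differential equations describing pseudospherical or spherical surfaces, arXiv:2508.20515.

[9] N. Kamran, K. Tenenblat, On differential equations describing pseudo-spherical surfaces, *J. Differential Equations* 115 (1995), 75–98.

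[10] M. Marvan, Scalar second order evolution equations possessing an irreducible $\mathrm{sl}_2$-valued zero curvature representation, *J. Phys. A* 35 (2002), 9431–9439.

[11] M. L. Rabelo, K. Tenenblat, A classification of pseudospherical surface equations of type $u_t=u_{xxx}+G(u,u_x,u_{xx})$, *J. Math. Phys.* 33 (1992), 537–549.

[12] S. Yu. Sakovich, On zero-curvature representations of evolution equations, *J. Phys. A* 28 (1995), 2861–2869; and Cyclic bases of zero-curvature representations: five illustrations to one concept, arXiv:nlin/0212019.

[13] R. Sasaki, Soliton equations and pseudospherical surfaces, *Nuclear Phys. B* 154 (1979), 343–357.
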